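# List recovery of random linear and Reed–Solomon codes from scratch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shagrithaya proved that random linear codes and random Reed–Solomon codes achieve list-recovery capacity with output list size $(2\ell/\varepsilon)^{2\ell/\varepsilon}$. We prove both theorems, with their exact constants, without using any external result. The proof for random linear codes is one minimal counterexample and one first-moment estimate. The proof for Reed–Solomon codes adds one lemma of linear algebra, which replaces the theory of local properties, thresholds and local equivalence. It also lowers their field size from $n$ times a double exponential in $\ell/\varepsilon$ to $n$ times a single exponential.

## 1. Results

Throughout, $F=\mathbb F_q$, $0<R<R+\varepsilon<1$, and $\ell$ is an integer with $1\le \ell\le q$. Put
$$K=2\ell/\varepsilon,\qquad r=\lceil K\rceil\ge 3 .$$

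A *box* is a sequence $S=(S_1,\dots,S_n)$ of $\ell$-element subsets of $F$. A word $c\in F^n$ *fits* $S$ if $c_i\in S_i$ for at least $(R+\varepsilon)n$ indices $i$. A code is *good* if at most $K^K$ codewords fit any one box. In the usual terminology, a good code is $(1-R-\varepsilon,\ \ell,\ (2\ell/\varepsilon)^{2\ell/\varepsilon})$-list-recoverable.

**Theorem 1 (random linear codes).** Let $G\in F^{n\times Rn}$ be uniformly random, and put $\theta=2\ell^{R+\varepsilon}q^{-\varepsilon/2}$. The code $\{Gx:x\in F^{Rn}\}$ is good with probability at least $1-2\theta^n$.

The main theorem of Li and Shagrithaya [LS, §3] assumes $q\ge\max(\ell^{8R/\varepsilon+6},\ \ell\,2^{4/\varepsilon})$ and gives probability at least $1-2q^{-\varepsilon n/8}$. Under their assumption,
$$q^{3\varepsilon/8}=q^{\varepsilon/8}\,q^{\varepsilon/4}\ge \ell^{R+3\varepsilon/4}\cdot 2\ell^{\varepsilon/4}=2\ell^{R+\varepsilon}.$$
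So $\theta\le q^{-\varepsilon/8}$, and Theorem 1 contains their theorem for every $n$.

For $\alpha\in F^n$, let
$$\mathrm{RS}_k(\alpha)=\{(f(\alpha_1),\dots,f(\alpha_n)):f\in F[X],\ \deg f<k\}.$$
A *random* $\alpha$ is uniform either on $F^n$ or on the tuples with distinct entries. The proof covers both models.

**Theorem 2 (random Reed–Solomon codes).** Let $k,t$ be positive integers with $k+2rt\le(R+\varepsilon/2)n$. For random $\alpha$, the code $\mathrm{RS}_k(\alpha)$ is good with probability at least
$$1-(4\ell)^{rn}\,(2rn/q)^t .$$

For example, let $k=Rn$ and $n\ge 4r/\varepsilon$, and take $t=\lfloor \varepsilon n/(4r)\rfloor\ge\varepsilon n/(8r)$. For any $\eta>0$, the failure probability is at most $2^{-\eta n}$ once
$$q\ge 2rn\,\bigl(2^\eta(4\ell)^r\bigr)^{8r/\varepsilon}.$$
For fixed $\eta$ this is $n\cdot(2\ell)^{O(\ell^2/\varepsilon^3)}$. The field size in [LS] is $n\cdot(\ell/\varepsilon)^{(\ell/\varepsilon)^{O(\ell/\varepsilon)}}$, and they ask whether it can be improved. Section 5 checks that Theorem 2 also contains their formal statement.

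## 2. Earlier proofs and what is new

**Random linear codes.** The proof in [LS] has three parts.

1. The Zyablov–Pinsker argument [ZP], with an entropy estimate for the volume of a list-recovery ball, bounds the dimension of every output list.
2. The Gilbert–Varshamov bound gives good distance.
3. A cited lemma of Kopparty, Ron-Zewi, Saraf and Wootters [KRSW], in Tamo's form [T], converts dimension and distance into a list size. Tamo proves it by constructing and counting certificates.

For list decoding, Srivastava [S, Lemma 4.3] proved a lemma of the third kind by inductive double counting.

**Reed–Solomon codes.** Li and Shagrithaya express list recovery as a local coordinate-wise linear property. They then apply two theorems of Levi, Mosheiff and Shagrithaya [LMS]: the threshold theorem for random linear codes, and the transfer of thresholds to random Reed–Solomon codes. Goyal, Guruswami, Sun and Wootters [GGSW] have since refined the transfer theorem.

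**Smaller lists.** Brakensiek, Chen, Dhar and Zhang [BCDZ] obtain the better list size $L=(\ell/(R+\varepsilon))^{O(1+R/\varepsilon)}$ for both ensembles. They use Brascamp–Lieb inequalities, subspace designs and transfer theorems. For random linear codes they need $q\ge \ell^{\Omega(L/\varepsilon)}$, so their result does not contain Theorem 1.

**What is new.** The gain is different for the two theorems.

- **Theorem 1.** Section 3 is the entire proof. The distance and dimension bounds are two substitutions into one inequality. There is no entropy function, ball-volume formula, assumption that $\ell$ divides $q$, or certificate construction. The gain here is in length and prerequisites, and I do not claim a new strategy. Combining dimension with distance is the idea of [LS], the first moment is that of [ZP], and Lemma 3 is a minimal-counterexample form of the count in [S].

- **Theorem 2.** The route is different and does not pass through random linear codes. It uses no local properties, thresholds, transfer theorem or GM-MDS theorem. Lemma 4 does all the additional work. Its statement is of the same kind as the fixed-profile results of [LMS, GGSW], and the contribution is its short proof.

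In that proof, studying polynomial solutions through their span over $F(X)$ follows [LMS]. Charging a failure to many evaluation points, each a root of a known polynomial, goes back to [GZ, AGL]. Steps 2 and 3, which compare two dimension counts and fix the span in advance by pigeonhole on the degree, are new to my knowledge.

I do not improve the list size or revisit the lower bound of [LS].

## 3. Proof of Theorem 1

**Lemma 3.** A linear code that is not good contains

- **(a)** a nonzero codeword with at least $(R+\varepsilon/2)n$ zeros, or
- **(b)** $r$ linearly independent codewords that fit a common box.

*Proof.* Write $\dim A$ for the dimension of the affine hull of $A$. Let $\Lambda$ be a set of more than $K^K$ codewords that fit a box $S$, and suppose (b) fails. Then $\dim\Lambda\le r-1<K$, so $|\Lambda|>K^{\dim\Lambda}$.

Choose a minimal nonempty $A\subseteq\Lambda$ with $|A|>K^{\dim A}$. It has at least two elements.

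Suppose coordinate $i$ is not constant on $A$. Then each nonempty slice $\{c\in A:c_i=s\}$ is a proper subset of smaller dimension. By minimality it has at most $K^{\dim A-1}<|A|/K$ elements. So at most a fraction $\ell/K=\varepsilon/2$ of the words of $A$ have $c_i\in S_i$.

Let $z$ be the number of coordinates that are constant on $A$. Counting the pairs $(c,i)$ with $c\in A$ and $c_i\in S_i$ gives
$$(R+\varepsilon)\,n\,|A|\ \le\ z\,|A|+(\varepsilon/2)\,n\,|A| .$$
Hence $z\ge(R+\varepsilon/2)n$, and the difference of two distinct words of $A$ satisfies (a). ∎

*Proof of Theorem 1.* We may assume $\theta<1$. Fix sets $S_1,\dots,S_n\subseteq F$ of size $s$. By a union bound over index sets, a uniform word has $c_i\in S_i$ for at least $\beta n$ indices with probability at most $2^n(s/q)^{\beta n}$.

Linearly independent codewords come from linearly independent messages. The matrix $G$ maps any fixed linearly independent messages to independent uniform words, and there are at most $q^{Rnd}$ tuples of $d$ messages. So the probability that the code has $d$ linearly independent words, each with at least $\beta n$ such indices, is at most
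$$\bigl(2\,s^{\beta}q^{R-\beta}\bigr)^{nd}. \tag{1}$$

For (a), take $d=s=1$, $S_i=\{0\}$ and $\beta=R+\varepsilon/2$. Then (1) equals $(2q^{-\varepsilon/2})^n\le\theta^n$.

For (b), take $d=r$, $s=\ell$ and $\beta=R+\varepsilon$, and sum (1) over the at most $q^{\ell n}\le q^{\varepsilon nr/2}$ boxes. The sum is at most $\theta^{nr}\le\theta^n$.

Lemma 3 completes the proof. ∎

## 4. Proof of Theorem 2

A tuple of $d$ polynomials of degree less than $k$ has $dk$ coefficients. The next lemma says that noticeably more than $dk$ linear conditions at random points are unlikely to have a solution with linearly independent entries.

**Lemma 4.** Let $d,k,t$ be positive integers and let $q\ge 2n$. Let $B_1,\dots,B_n$ be fixed matrices over $F$, each with $d$ columns, such that
$$\sum_i\operatorname{rank}B_i\ge d\,(k+2dt).$$
Call a vector $f\in F[X]^d$ a *solution* if its entries have degree less than $k$, its entries are linearly independent over $F$, and $B_if(\alpha_i)=0$ for all $i$. For random $\alpha$, a solution exists with probability at most $d\,2^n(2dn/q)^t$.

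*Proof.* Since $\operatorname{rank}B_i\le d$, we have $k+2dt\le n$. The degree of a polynomial vector is the largest degree of an entry. For $I\subseteq[n]$ and $m\ge1$, put
$$M(I,m)=\{h\in F[X]^d:\ \deg h<m,\ \ B_ih(\alpha_i)=0\text{ for all }i\in I\}.$$
Let $U(I,m)\subseteq F(X)^d$ be the span of $M(I,m)$ over the field $F(X)$. Below, "spans" refers to $F(X)$ and $\dim$ refers to $F$.

**Step 1: an index is rarely weak.** Given $m\le n$ and an $F(X)$-subspace $U\subseteq F(X)^d$, define
$$W=\{h(0):h\in U\cap F[X]^d\},\qquad w_i=\dim B_iW,\qquad N_i=U\cap M(\{1,\dots,i\},m).$$
Thus $N_0\supseteq N_1\supseteq\dots\supseteq N_n$, and $N_i$ is the kernel of the map $h\mapsto B_ih(\alpha_i)$ on $N_{i-1}$. Call $i$ *weak for $(U,m)$* if $N_{i-1}$ spans $U$ and
$$\dim N_{i-1}-\dim N_i<w_i .$$

*Claim.* Given $U$, $m$ and $\alpha_1,\dots,\alpha_{i-1}$, at most $dn$ values of $\alpha_i$ make $i$ weak.

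These data determine $w_i$ and $N_{i-1}$. We may assume that $w_i\ge1$ and that $N_{i-1}$ spans $U$, since otherwise $i$ is never weak.

Polynomial vectors whose values at $0$ are linearly independent are independent over $F(X)$, because some minor is nonzero at $0$. So $B_iU$ contains $w_i$ vectors that are independent over $F(X)$. Since $N_{i-1}$ spans $U$, we can choose $h_1,\dots,h_{w_i}\in N_{i-1}$ such that the matrix with columns $B_ih_1,\dots,B_ih_{w_i}$ has a nonzero $w_i\times w_i$ minor.

This minor is a polynomial of degree at most $dn$. If $\alpha_i$ is not one of its roots, then $h\mapsto B_ih(\alpha_i)$ has rank at least $w_i$ on $N_{i-1}$, so $i$ is not weak. This proves the claim.

**Step 2: a solution forces $t$ weak indices.** Suppose a solution $f$ exists. Let
$$k+dt\le m\le k+(2d-1)t,\qquad U=U([n],m).$$
Then $N_n=M([n],m)$, so every $N_i$ spans $U$. We show that
$$\dim N_0\le m\dim W,\qquad \dim N_n\ge m\dim W-\sum_i w_i+dt. \tag{2}$$

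For the first inequality, filter $N_0$ by divisibility by $1,X,\dots,X^m$. If $X^j$ divides $h\in N_0$, then $h/X^j\in U\cap F[X]^d$, so the coefficient of $X^j$ in $h$ lies in $W$. Hence each of the $m$ successive quotients embeds in $W$.

For the second inequality, suppose first that $W=F^d$. Then $w_i=\operatorname{rank}B_i$, and the right side is at most $d(m+t)-d(k+2dt)\le0$.

Now suppose $W\ne F^d$. The space $N_n=M([n],m)$ contains two subspaces:

- The vectors of degree less than $m$ that have all coefficients in $W$ and satisfy all $n$ constraints. Constraint $i$ imposes at most $w_i$ linear conditions, so this subspace has dimension at least $m\dim W-\sum_i w_i$.
- The multiples $pf$ with $p\in F[X]$ and $\deg p<dt$. This subspace has dimension $dt$.

Let $\lambda$ be a nonzero linear form on $F^d$ that vanishes on $W$. It annihilates the first subspace. But $\lambda(pf)=p\,\lambda(f)\ne0$ for $p\neq 0$, because the entries of $f$ are linearly independent. So the two subspaces meet only in $0$, which proves (2).

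By (2),
$$\sum_{i=1}^n\bigl(w_i-(\dim N_{i-1}-\dim N_i)\bigr)\ \ge\ dt .$$
Each term is at most $d$, so at least $t$ terms are positive. Thus at least $t$ indices are weak for $(U,m)$.

**Step 3: $U$ is determined without the weak indices.** We cannot yet apply Step 1, because $U$ depends on all of $\alpha$. A suitable choice of $m$ removes this difficulty.

Suppose again that a solution exists. The $d+1$ spaces $U([n],k+jt)$, for $d\le j\le 2d$, are nested nonzero subspaces of $F(X)^d$. Two consecutive ones therefore coincide. That is,
$$U([n],m)=U([n],m+t)\quad\text{for some } m=k+jt \text{ with } d\le j\le 2d-1 .$$
By Step 2 there is a set $J$ of $t$ indices that are weak for $(U([n],m),m)$. Multiplication by $\prod_{i\in J}(X-\alpha_i)$ maps $M([n]\setminus J,m)$ into $M([n],m+t)$. Therefore
$$U([n],m)\subseteq U([n]\setminus J,m)\subseteq U([n],m+t),$$
and all three spaces are equal.

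So if a solution exists, then for one of at most $d\,2^n$ pairs $(m,J)$ with $|J|=t$,
$$\text{every } i\in J \text{ is weak for }\bigl(U([n]\setminus J,m),\,m\bigr). \tag{3}$$

Fix such a pair. Reveal the points $\alpha_i$ with $i\notin J$, which determines $U([n]\setminus J,m)$. Then reveal the points with $i\in J$ in increasing order of $i$. Each is uniform on at least $q-n\ge q/2$ values, and by Step 1 at most $dn$ of these values make $i$ weak. So (3) has probability at most $(2dn/q)^t$. Summing over the pairs $(m,J)$ proves the lemma. ∎

*Proof of Theorem 2.* We may assume $q\ge2n$, since otherwise the bound is trivial. We bound the probabilities of (a) and (b) in Lemma 3.

In case (a), a nonzero polynomial of degree less than $k$ vanishes at $\alpha_i$ for all $i$ in a set $Z$ with $|Z|\ge k+2t$. There are at most $2^n$ sets $Z$. For each, apply Lemma 4 with $d=1$, taking $B_i=(1)$ for $i\in Z$ and $B_i=(0)$ otherwise.

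In case (b), there are linearly independent polynomials $f_1,\dots,f_r$ of degree less than $k$ whose codewords fit a box $S$. Order each $S_i$. Give the pair $(i,j)$ the label $s\in[\ell]$ if $f_j(\alpha_i)$ is the $s$-th element of $S_i$, and leave it unlabelled if $f_j(\alpha_i)\notin S_i$. There are at most $(\ell+1)^{rn}$ labellings.

For a fixed labelling, let $B_i$ encode the equations $y_j=y_{j'}$ for all $j,j'$ such that $(i,j)$ and $(i,j')$ carry the same label. These matrices depend only on the labelling, and $f=(f_1,\dots,f_r)$ satisfies $B_if(\alpha_i)=0$. If $a_i$ of the pairs $(i,j)$ are labelled, then $\operatorname{rank}B_i\ge a_i-\ell$. So every labelling that can arise satisfies
$$\sum_i\operatorname{rank}B_i\ \ge\ r(R+\varepsilon)n-\ell n\ \ge\ r(R+\varepsilon/2)n\ \ge\ r(k+2rt),$$
and Lemma 4 applies with $d=r$.

The total failure probability is at most
$$\bigl(2^n+r(\ell+1)^{rn}\bigr)\,2^n\Bigl(\frac{2rn}q\Bigr)^t\ \le\ (r+1)\,2^n(2\ell)^{rn}\Bigl(\frac{2rn}q\Bigr)^t\ \le\ (4\ell)^{rn}\Bigl(\frac{2rn}q\Bigr)^t .$$
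The last step uses $r+1\le 2^{r-1}$ for $r\ge3$. ∎

## 5. The exact Reed–Solomon statement of [LS]

The formal statement in [LS, §4] concerns dimension $k=(R-\varepsilon')n$, where $0<\varepsilon'<R$. With $b=\lfloor K^K\rfloor+1$, it gives failure probability at most $2^{-\eta n}$ when
$$q>(4b)^{4b}\,\frac{Rn}{\varepsilon'}\,\bigl(2^\eta(4\ell)^b\bigr)^{2b/\varepsilon'}.$$
Its proof takes $n$ large enough that $\varepsilon'n\ge2b(b+1)$.

Under these assumptions, put $t=\lceil\varepsilon'n/(2b)\rceil$. Since $K>2$, we have $r\le b-1$. Hence
$$2rt\le \varepsilon'n-\varepsilon'n/b+2(b-1)\le\varepsilon'n,$$
so Theorem 2 applies. Also $q>2rn\,(2^\eta(4\ell)^r)^{2b/\varepsilon'}$, which gives $(2rn/q)^t\le(2^\eta(4\ell)^r)^{-n}$. The failure probability is therefore at most $2^{-\eta n}$, as required.
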